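# A Koch–Tataru theorem for the Hall-MHD system, with sharp dependence on the magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for the viscous and resistive Hall-MHD system on $\mathbb R^3$, with arbitrary positive coefficients, under a smallness condition of Koch–Tataru type. The velocity is measured in a variant of $BMO^{-1}$ and the current in a variant of $\dot B^{-1}_{\infty,\infty}$. In both, balls are enlarged in proportion to the strength of the magnetic field. The field need not be bounded or decay at infinity. We also prove norm inflation when the enlargement is of smaller order. As a consequence, we determine exactly which critical Besov spaces admit a small-data a priori bound.

## 1. Introduction

We study
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla P=J\times B+\mu\Delta u,\\
&\partial_tB+\nabla\times((\varepsilon J-u)\times B)=\nu\Delta B,\\
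&\operatorname{div}u=\operatorname{div}B=0,\qquad J=\nabla\times B,
\end{aligned}\tag{1}
$$
with $\mu,\nu,\varepsilon>0$. The rescaling $(u,B)\mapsto\frac\varepsilon\mu(u,B)(\varepsilon^2t/\mu,\varepsilon x)$ reduces to $\mu=\varepsilon=1$, which we assume in our statements and proofs. The resistivity $\nu>0$ is arbitrary. Unless stated otherwise, constants depend only on $\nu$.

### 1.1. Previous results

The known theorems for data small in critical norms fall into two families.

**Results based on $L^2$.** These allow an unbounded magnetic field. For $\mu=\nu$, Danchin and Tan proved global well-posedness when $(u_0,B_0,J_0)$ is small in $\dot H^{1/2}$ [6], and more generally in $\dot B^{1/2}_{2,q}$ [5]. Unequal coefficients were treated in Sobolev spaces by Tan [13] and Zhang [14].

**Results based on $L^p$.** These require a bounded magnetic field.

- Danchin and Tan [5] treat $(u_0,B_0,J_0)$ small in $\dot B^{3/p-1}_{p,1}$, $p<\infty$. Liu and Tan [12] allow different exponents for $u_0$ and $B_0$.
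- Chang, Lkhagvasuren and Yang [4] treat small $(u_0,B_0)\in\dot B^{3/p-1}_{p,5}\times(\dot B^{3/p-1}_{p,5}\cap\dot B^{3/p}_{p,1})$, $1<p<5$.
- Ferreira and da Silva [7] treat $(u_0,B_0,J_0)$ small in the Besov–Morrey spaces $\mathcal N^{3/p-1}_{p,q,1}$.
- Fujii [8] treats $(u_0,B_0)\in\dot B^{3/p-1}_{p,\infty}\times(\dot B^{3/p-1}_{p,\infty}\cap L^\infty)$, $3<p<\infty$. The Besov norm may be large if weaker norms, of type $\dot B^{-1}_{\infty,\infty}$, are small enough (see also [7, Remark 1.3]).

We prove one theorem that covers both families and goes beyond their union. We then show that its dependence on the magnetic field is optimal. To my knowledge, both results are new.

### 1.2. Notation

Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. For $j\in\mathbb Z$, let $S_j$ have symbol $\chi(2^{-j}\xi)$, and put
$$\Delta_j=S_j-S_{j-1},\qquad H_j=I-S_j,\qquad f_j=\Delta_jf.$$
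The symbols $u_0,B_0,J_0$ always denote initial data. We write $D(x,r)$ for a ball, $\operatorname{curl}^{-1}=(-\Delta)^{-1}\nabla\times$, and
$$\|f\|_*=\|f\|_{\dot B^{-1}_{\infty,\infty}}=\sup_j2^{-j}\|f_j\|_\infty .$$
Standard Littlewood–Paley facts can be found in [1].

The Koch–Tataru norms [11] are
$$
\|z\|_{X_T}=\sup_{t<T}\sqrt t\,\|z(t)\|_\infty+\sup_{x,\;r^2<T}\Big(r^{-3}\int_0^{r^2}\!\!\int_{D(x,r)}|z|^2\Big)^{1/2},
$$
$$
\|G\|_{Y_T}=\sup_{t<T}t\|G(t)\|_\infty+\sup_{x,\;r^2<T}r^{-3}\int_0^{r^2}\!\!\int_{D(x,r)}|G| .
$$
One has $\|f\|_{BMO^{-1}}\simeq\|e^{t\Delta}f\|_{X_\infty}$. Let $\mathbb P$ be the Leray projector and set
$$\mathcal T_\kappa G(t)=\int_0^te^{\kappa(t-s)\Delta}\mathbb P\operatorname{div}G(s)\,ds,\qquad(\operatorname{div}G)^i=\partial_kG^{ik}.$$
A *mild solution* is a pair $(u,B)\in X_T$ such that
$$
\begin{aligned}
u&=e^{t\Delta}u_0+\mathcal T_1F,\qquad F:=B\otimes B-u\otimes u,\\
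B&=e^{\nu t\Delta}B_0+\mathcal T_\nu(u\otimes B-B\otimes u)-\nabla\times\mathcal T_\nu(B\otimes B).
\end{aligned}\tag{2}
$$

Given a sequence $m=(m_j)_{j\in\mathbb Z}$ with $m_j\ge1$, put $L_j=m_j2^{-j}$ and define
$$
\|f\|_{\mathcal F_m}^2=\sup_{j,x}\,8^j\int_0^{4^{-j}}\!\!\int_{D(x,L_j)}|H_je^{t\Delta}f|^2,
\qquad
\|f\|_{\mathcal B_m}^2=\sup_{j,x}\,2^j\int_{D(x,L_j)}|f_j|^2 .
$$
Cover $D(x,L_j)$ by $O(m_j^3)$ balls of radius $2^{-j}$, or replace it by $\mathbb R^3$. This gives, uniformly in $m$,
$$
\begin{gathered}
\|f\|_{\mathcal F_m}\lesssim(\sup_j m_j)^{3/2}\|f\|_{BMO^{-1}},\qquad
\|f\|_{\mathcal B_m}\lesssim\sup_jm_j^{3/2}2^{-j}\|f_j\|_\infty,\\
\|f\|_{\mathcal F_m}+\|f\|_{\mathcal B_m}\lesssim\|f\|_{\dot B^{1/2}_{2,\infty}}.
\end{gathered}\tag{3}
$$
The local Bernstein inequality gives $\|f\|_*\lesssim\|f\|_{\mathcal B_m}$.

The radius $L_j$ has a physical meaning. In a field of strength $M$, the Hall term propagates whistler waves of frequency $2^j$ at speed about $M2^j$. During their damping time $4^{-j}$, they travel a distance $M2^{-j}$.

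### 1.3. Results

**Theorem A.** *There are $c_0,c_1,C>0$, depending only on $\nu$ and with $Cc_0\le c_1$, such that the following holds. Let $u_0,B_0\in BMO^{-1}$ be divergence free, and set*
$$m_j=1+\sup_{k\le j}\|S_kB_0\|_\infty .$$
*Assume that*
$$\delta:=\|(u_0,B_0)\|_{BMO^{-1}}+\|u_0\|_{\mathcal F_m}+\|J_0\|_{\mathcal B_m}\le c_0.\tag{4}$$

1. *There is a global mild solution, smooth for $t>0$, with*
$$\|(u,B)\|_{X_\infty}+\sup_{t>0}\sqrt t\,\|\nabla B(t)\|_\infty+\sup_{t>0}\|(u,B,J)(t)\|_{\mathcal B_m}\le C\delta.\tag{5}$$
2. *It is the only mild solution with these data such that*
$$\|(u,B)\|_{X_\infty}+\sup_{t>0}\sqrt t\,\|\nabla B(t)\|_\infty\le c_1.$$
3. *If also $(u_0,B_0,J_0)\in\dot H^{1/2}$, with any size, then*
$$(u,B,J)\in C_b([0,\infty);\dot H^{1/2})\cap L^2(0,\infty;\dot H^{3/2}),$$
*with norm at most $C\|(u_0,B_0,J_0)\|_{\dot H^{1/2}}$.*

**Corollary B.** *For small $c=c(\nu)>0$, each of the following implies (4):*

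- (a) $(1+\|B_0\|_\infty)^{3/2}\big(\|u_0\|_{BMO^{-1}}+\|J_0\|_{\dot B^{-1}_{\infty,\infty}}\big)+\|B_0\|_{BMO^{-1}}\le c$.
- (b) $\|(u_0,J_0)\|_{\dot B^{1/2}_{2,\infty}}+\|B_0\|_{BMO^{-1}}\le c$.
- (c) *$\|u_0\|_{\dot B^{1/2}_{2,\infty}}+\|B_0\|_{BMO^{-1}}\le c$, and $\|\Delta_jB_0\|_\infty\le c\,j^{-3/5}$ for all $j\ge1$.*

*Proof.* Use (3) and $\dot B^{1/2}_{2,\infty}\subset BMO^{-1}$. In case (c), $m_j\lesssim1$ for $j\le0$ and $m_j\lesssim j^{2/5}$ for $j\ge1$. ∎

Condition (b) contains the smallness conditions of the first family, for all coefficients.

Condition (a) holds for all small data in $BMO^{-1}\times(BMO^{-1}\cap L^\infty)$, and every space of the second family embeds in this one. It also gives a theorem of Fujii's type, because
$$\|f\|_{BMO^{-1}}^2\lesssim_p\|f\|^2_{\dot B^{3/(2p)-1}_{2p,\infty}}\le\|f\|_{\dot B^{3/p-1}_{p,\infty}}\|f\|_* .$$

Condition (c) admits fields that are neither bounded nor decaying. Such fields lie outside both families.

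One might expect smallness of $(u_0,B_0,J_0)$ in $BMO^{-1}$ to give a bound like (5), with no enlargement of balls. It does not.

**Theorem C.** *Let $1<q\le\infty$ and $\Lambda\ge1$. There is $C_\Lambda$ such that, for every $M\ge C_\Lambda$, there is a divergence-free Schwartz field $B_0$ with*
$$\|B_0\|_\infty\le CM,\qquad\|(B_0,J_0)\|_{\dot B^{3/p-1}_{p,q}}\le C_\Lambda M^{-3(\frac12-\frac1p)}\quad(2\le p\le\infty),$$
*for which the smooth solution with data $(0,B_0)$ exists on an interval $[0,t_*]$, $t_*\le1/M$, and satisfies $\|J(t_*)\|_*\ge\Lambda$.*

Say that a smallness condition *controls solutions* if, for some choice of the threshold, all smooth solutions with Schwartz data satisfying it obey a common bound on $\sup_t\|(u,B,J)(t)\|_*$.

**Corollary D.**

1. *For $1\le p,q\le\infty$, smallness of $(u_0,B_0,J_0)$ in $\dot B^{3/p-1}_{p,q}$ controls solutions if and only if $p\le2$ or $q=1$.*
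2. *Smallness of $(u_0,B_0,J_0)$ in $L^3$, or in $BMO^{-1}$, does not control solutions.*
3. *Control fails if the factor $(1+\|B_0\|_\infty)^{3/2}$ in (a) is replaced by $\Psi(\|B_0\|_\infty)$, with $\Psi$ nondecreasing and $\Psi(s)=o(s^{3/2})$. It also fails if $m_j$ in (4) is replaced by $\Psi(m_j)$, with $\Psi\ge1$ nondecreasing and $\Psi(s)=o(s)$.*

*Proof.* For $p\le2$, use (b). For $q=1$, use (a), together with $\dot B^{-1}_{\infty,1}\subset BMO^{-1}$ and $\|B_0\|_\infty\lesssim\|J_0\|_{\dot B^{-1}_{\infty,1}}$.

The negative statements follow from Theorem C by fixing an arbitrary $\Lambda$ and letting $M\to\infty$. For items 2 and 3, take $q=2$ and use (3) and the embeddings $\dot B^0_{3,2}\subset L^3$ and $\dot B^{-1}_{\infty,2}\subset BMO^{-1}$. ∎

Sharpness here concerns the a priori bound; we do not claim finite-time blow-up. As in [11], uniqueness in Theorem A holds in a small ball.

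The proof of Theorem A uses the cancellation for the electron velocity $u-J$ found by Danchin and Tan [5, 6]. We apply it to each dyadic block, with a spatial weight of width $L_j$. Theorem C uses the classical idea of focusing a dispersive wave by running it backwards. Whistler waves also underlie the ill-posedness results of Jeong and Oh [9], which concern $\nu=0$.

## 2. Tools

We use the standard local theory [2, 3]. Divergence-free data in $H^\infty=\bigcap_kH^k$ generate a unique maximal solution in $C([0,T^*);H^\infty)$, which obeys the energy identity. If its $H^3$ norm stays bounded, then $T^*=\infty$.

From [11] we use two facts, for $\kappa\in\{1,\nu\}$. The kernel of $e^{\kappa t\Delta}\mathbb P\operatorname{div}$ is $O((\sqrt t+|x|)^{-4})$, and
$$\|\mathcal T_\kappa G\|_{X_T}\lesssim\|G\|_{Y_T}.\tag{6}$$
The next lemma localizes the main estimate of [11], by an energy argument in the spirit of [10].

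**Lemma 1.** *For $t<T$ we have $\|\mathcal T_\kappa G(t)\|_*\lesssim\|G\|_{Y_T}$. If $\tau\le\min(T,L^2)$, then*
$$\int_0^\tau\!\!\int_{D(x,L)}|\mathcal T_\kappa G|^2\lesssim\|G\|_{Y_T}\int_0^\tau\!\!\int\Big(1+\frac{|y-x|}L\Big)^{-4}|G(t,y)|\,dy\,dt.\tag{7}$$

*Proof.* Let $\zeta(t)=\int_0^te^{\kappa(t-s)\Delta}G(s)\,ds$. The integral part of the $Y_T$ norm controls $s<t/2$, and the pointwise part controls $s>t/2$. Hence $\|\zeta\|_\infty\lesssim\|G\|_{Y_T}$. Since $\mathcal T_\kappa G=\mathbb P\operatorname{div}\zeta$, the first claim follows.

Let $W$ be the weighted integral in (7). Suppose first that $G$ is supported in $D(x,2L)$. The energy identity for $\zeta$ gives
$$\int_0^\tau\|\mathcal T_\kappa G\|_2^2\lesssim\int_0^\tau\|\nabla\zeta\|_2^2\lesssim\int_0^\tau\!\!\int|\zeta||G|\lesssim\|G\|_{Y_T}W.$$
To justify it, apply it to $G1_{t>\eta}$ and let $\eta\to0$ using Fatou's lemma.

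If $G$ is supported outside $D(x,2L)$, the kernel bound gives $|\mathcal T_\kappa G|\lesssim L^{-4}W$ on $(0,\tau)\times D(x,L)$. By covering, $W\lesssim L^3\|G\|_{Y_T}$. The left side of (7) is then $\lesssim\tau L^{-5}W^2\lesssim\|G\|_{Y_T}W$. A general $G$ is a sum of these two cases. ∎

Call $m$ *admissible* if
$$1\le m_j\le m_{j+1}\le m_j+1,\qquad m_0\le2.$$
Then $L_j$ is nonincreasing and $m_j\le2+\max(j,0)$. The sequence in Theorem A is admissible when $c_0$ is small. Indeed, $\|\Delta_jB_0\|_\infty\lesssim\|J_0\|_*\lesssim\delta$ for all $j$, and $\|S_kB_0\|_\infty\lesssim\delta$ for $k\le0$.

Until the end of Section 6, $m$ is admissible, and no constant depends on it. Put
$$\|f\|_{(j,x)}=2^{3j/2}\|f\|_{L^2(D(x,L_j))},\qquad\|f\|_{(j)}=\sup_x\|f\|_{(j,x)}.$$
For functions defined for $0<t<T$, put
$$[z]_j=\sup_x\Big(\int_0^{\min(T,4^{-j})}\|z(t)\|_{(j,x)}^2\,dt\Big)^{1/2}.$$
These norms are translation invariant, so convolution with an $L^1$ kernel is bounded on them. In particular, the usual Bernstein bounds for derivatives of dyadic blocks hold. We also use the following facts.

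- **(N1)** $\|f\|_{(j)}\lesssim\|f\|_{(k)}$ for $k\ge j-3$, and $[z]_j\lesssim[z]_k$ for $j-3\le k\le j$.
- **(N2)** $\|f\|_{(j)}\lesssim m_j^{3/2}\|f\|_\infty$ and $\|f_j\|_\infty\lesssim\|f_j\|_{(j)}$.
- **(N3)** $\|f\|_{\mathcal B_m}=\sup_j2^{-j}\|f_j\|_{(j)}\lesssim\|f\|_{\mathcal F_m}$.

For (N1) with $k\ge j$, cover $D(x,L_j)$ by $O(8^{k-j})$ balls of radius $L_k$. For $k<j$, use $L_j\le L_k$. The second part of (N2) is the local Bernstein inequality. For (N3), write
$$f_j=4^{j-2}\int_0^{4^{2-j}}(e^{-t\Delta}\Delta_j)H_{j-2}e^{t\Delta}f\,dt.$$
On this time interval, the kernels of $e^{-t\Delta}\Delta_j$ are bounded by $C8^j(1+2^j|y|)^{-4}$. Minkowski's inequality, Cauchy–Schwarz and (N1) then give (N3).

**Lemma 2.** *Let $E$ be the norm of $L^2$, the norm of $L^\infty$, or $\|\cdot\|_{(j)}$. For bounded $f,g$,*
$$\|\Delta_j(fg)\|_E\lesssim\sum_{k\ge j-2}\big(\|S_kg\|_\infty\|f_k\|_E+\|S_{k-1}f\|_\infty\|g_k\|_E\big).\tag{8}$$
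*For bounded $V$ and bounded Lipschitz $B$, set*
$$R_j(V,B)=\Delta_j(V\times B)-V_j\times S_{j-3}B.$$
*Its spectrum lies in $|\xi|\le2^{j+2}$, and*
$$\|R_j(V,B)\|_E\lesssim2^{-j}\|\nabla S_{j-3}B\|_\infty\sum_{|k-j|\le2}\|V_k\|_E+\sum_{k\ge j-2}\|S_{k+4}V\|_\infty\|B_k\|_E.\tag{9}$$

*Proof.* For (8), telescope $S_kf\,S_kg$ and use $\Delta_j(S_{j-3}f\,S_{j-3}g)=0$.

For (9), let $a=S_{j-3}B$ and $\bar V=\sum_{|k-j|\le2}V_k$. By the Fourier supports,
$$R_j(V,B)=\big(\Delta_j(\bar V\times a)-(\Delta_j\bar V)\times a\big)+\sum_{k\ge j-2}\Delta_j(S_{k+4}V\times B_k).$$
If $K_j$ is the kernel of $\Delta_j$, the first term equals
$$\int K_j(y)\,\bar V(x-y)\times(a(x-y)-a(x))\,dy.$$
Since $\int|y||K_j(y)|\,dy\lesssim2^{-j}$, (9) follows. ∎

## 3. The size of the field and the linear estimate

Write $V=J-u$ and $\ell(t)=\log(e+1/t)$. Fix $A_0=1+2\|\check\chi\|_{L^1}$, and consider data with
$$\|S_jB_0\|_\infty\le A_0m_j\qquad(j\in\mathbb Z).\tag{10}$$

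**Lemma 3.** *There are $c_2,A>0$ with the following property. Suppose a mild solution has data satisfying (10), and $\sqrt t(\|u(t)\|_\infty+\|\nabla B(t)\|_\infty)\le c_2$ on $(0,T)$. Then*
$$\|S_jB(t)\|_\infty\le Am_j,\qquad\|B(t)\|_\infty\lesssim\ell(t).$$

*Proof.* By (2) and Lemma 1, $\|S_kB(t)\|_\infty\le C'4^k$ for $k\ge0$, where $C'$ may depend on the solution. Also $\|H_kB(t)\|_\infty\lesssim2^{-k}t^{-1/2}$. Choosing $2^k\simeq\max(1,t^{-1/6})$ gives $\|B(t)\|_\infty\le C''(1+t^{-1/3})$. We may therefore rewrite (2) as
$$B(t)=e^{\nu t\Delta}B_0-\int_0^te^{\nu(t-s)\Delta}\nabla\times(V\times B)\,ds.\tag{11}$$

Fix $j$, and let $\omega(t)=1+(4^jt)^{-1/3}$. Then $\Gamma=\sup_t\|B(t)\|_\infty/\omega(t)$ is finite. By (10) and admissibility,
$$\|e^{\nu t\Delta}B_0\|_\infty\lesssim m_j+m_j\sum_{k>j}(1+k-j)e^{-c4^kt}\lesssim m_j\omega(t).$$
Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\omega(s)\,ds\lesssim\omega(t)$, (11) gives $\Gamma\lesssim m_j+c_2\Gamma$. Hence $\Gamma\lesssim m_j$ for small $c_2$.

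Taking $4^{-j}\simeq t$ proves the second claim. The first claim follows for $t\ge4^{-j}$. For $t\le4^{-j}$, (11) gives
$$\|S_jB(t)\|_\infty\lesssim m_j+2^j\int_0^ts^{-1/2}m_j\omega(s)\,ds\lesssim m_j.\qquad∎$$

The next lemma is the key point: its constants are uniform although the coefficient $a$ may be large.

**Lemma 4.** *Let $\kappa\in\{1,\nu\}$. Let $a(t)$ be Lipschitz, with $\|a(t)\|_\infty\le Am_j$. Let $w$ be bounded and absolutely continuous in time, with $\partial_tw\in L^1_tL^\infty_x$ and spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. If*
$$\partial_tw-\kappa\Delta w+\nabla\times((\nabla\times w)\times a)=g,$$
*then, for some $\gamma=\gamma(\nu)>0$,*
$$\|w(t)\|_{(j)}\lesssim e^{-\gamma4^jt}\|w(0)\|_{(j)}+I_j(g;t),$$
*where*
$$I_j(g;t):=\sup_x\int_0^te^{-\gamma4^j(t-s)}\|g(s)\|_{(j,x)}\,ds.$$

*Proof.* Fix $x_0$ and $K\ge1$, and let $\phi(x)=(1+|x-x_0|^2/(KL_j)^2)^{-2}$. Then
$$|\nabla\phi|\le\frac{C2^j}{Km_j}\phi,\qquad\phi(x)\le C\phi(x-y)(1+2^j|y|)^4 .$$
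By its spectral localization, $w$ is the convolution of $\nabla w$ with a kernel bounded by $C4^j(1+2^j|y|)^{-8}$. Hence $2^j\|\phi w\|_2\le C\|\phi\nabla w\|_2$, with $C$ independent of $K$.

Test the equation with $\phi^2w$. Since $((\nabla\times w)\times a)\cdot(\nabla\times w)=0$, the field $a$ appears only in a term containing $\nabla\phi$. Thus
$$\frac12\frac d{dt}\|\phi w\|_2^2+\kappa\|\phi\nabla w\|_2^2\le C\,\frac{\kappa+Am_j}{Km_j}\,2^j\|\phi w\|_2\|\phi\nabla w\|_2+\|\phi g\|_2\|\phi w\|_2 .$$
For $K=K(\nu)$ large, the first term on the right is at most $\frac\kappa2\|\phi\nabla w\|_2^2$. It follows that
$$\|\phi w(t)\|_2\le e^{-\gamma4^jt}\|\phi w(0)\|_2+\int_0^te^{-\gamma4^j(t-s)}\|\phi g(s)\|_2\,ds.$$
To conclude, use
$$\|f\|_{(j,x_0)}\lesssim2^{3j/2}\|\phi f\|_2\lesssim\sum_{n\in\mathbb Z^3}(1+|n|)^{-4}\|f\|_{(j,x_0+L_jn)}.\qquad∎$$

The quantity $I_j$ is also translation invariant, so convolution with an $L^1$ kernel is bounded for it. Set
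$$\rho_j(t)=(1+4^jt)^{-1},\qquad\sigma_j(t)=\min\{(4^jt)^{-1/2},(4^jt)^{-1}\}\ge\rho_j(t).$$
Direct computation gives
$$\sum_k2^k\rho_k(t)\lesssim t^{-1/2},\qquad\sum_{k\ge j-2}2^k\rho_k\lesssim2^j\sigma_j,\qquad\int_0^te^{-\gamma4^j(t-s)}4^j\sigma_j(s)\,ds\lesssim\rho_j(t).\tag{12}$$

## 4. A priori estimates

Define
$$
\begin{aligned}
N(T)={}&\|(u,B)\|_{X_T}+\sup_{t<T}\|(u,B)(t)\|_*+\sup_j[H_ju]_j\\
&+\sup_{j,\;t<T}\rho_j(t)^{-1}\big(2^{-j}\|u_j(t)\|_{(j)}+\|B_j(t)\|_{(j)}\big),
\end{aligned}
$$
and let $d_j(t)=\|(u_j,B_j,J_j)(t)\|_2$.

**Proposition 5.** *Let $m$ be admissible. Let $u_0,B_0\in H^\infty$ be divergence free and satisfy (10). If the quantity $\delta$ in (4), computed with this $m$, is small enough, then the solution is global and $N(\infty)\lesssim\delta$. For $s\in\{\frac12,3\}$,*
$$\sum_j4^{sj}\Big(\sup_td_j^2+4^j\int_0^\infty d_j^2\,dt\Big)\lesssim\sum_j4^{sj}d_j(0)^2.\tag{13}$$
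*For $t_0>0$, every space-time derivative of $(u,B)$ is bounded on $[t_0,\infty)\times\mathbb R^3$ by a constant depending only on its order, $t_0$ and $\nu$.*

*Proof.* Let $T<T^*$, and suppose that $N=N(T)$ is below a small constant. In Steps 1–4 we prove
$$N\lesssim\delta+N^2.\tag{14}$$
By (N2) and (12),
$$\|V_k\|_{(k)}\lesssim N2^k\rho_k,\qquad\|S_k(u,B,V,\nabla B)\|_\infty\lesssim N\min(2^k,t^{-1/2}).\tag{15}$$
In particular, Lemma 3 applies.

**Step 1: the tensor $F$.** Let $z=(u,B)$. We claim that, for all $j$,
$$[H_jz]_j\lesssim N,\qquad\|H_jz(t)\|_{(j)}\lesssim Nt^{-1/2}.\tag{16}$$
For $u$, this follows from the definition of $N$, (N1) and (12). For $B$ and $j\le0$, it follows from $\|B\|_{X_T}\le N$ and $m_j\le2$. For $B$ and $j>0$, it follows from
$$\|H_jB(t)\|_{(j)}\lesssim N\sum_{k>j}\rho_k(t)\lesssim N\min\{(4^jt)^{-1/4},(4^jt)^{-1}\}.$$

Fix $j$ and let $\tau=\min(T,4^{-j})$. Split $z=z^\flat+z^\sharp$, with $z^\flat=S_{j-3}z$. Let $F'$ be the part of $F$ that is quadratic in $z^\sharp$, and let $F''$ be the mixed part. The remaining part is annihilated by both $\Delta_j$ and $H_j$. By (15), (16), (N1) and $\|z^\sharp\|_{X_T}\lesssim N$,
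$$
\begin{gathered}
\|(F'+F'')(t)\|_{(j)}\lesssim N^2/t,\qquad[F'']_j\lesssim2^jN^2,\\
\|F'\|_{Y_T}\lesssim N^2,\qquad\sup_x\,8^j\int_0^\tau\!\!\int_{D(x,L_j)}|F'|\lesssim N^2.
\end{gathered}\tag{17}
$$
Cut the kernel of $\Delta_j$ into cubes of side $2^{-j}$, and apply Young's inequality $L^2*L^1\subset L^2$ to each piece. This gives
$$\|\Delta_jF'\|_{(j,x)}\lesssim8^j\sum_{n\in\mathbb Z^3}(1+|n|)^{-4}\|F'\|_{L^1(D(x-2^{-j}n,\,2L_j))}.$$
Using this for $F'$, and Cauchy–Schwarz in time for $F''$, we get
$$\sup_x\int_0^\tau\|F_j\|_{(j,x)}\,dt\lesssim N^2.$$
For times after $4^{-j}$, use the first bound in (17) and (12). Altogether,
$$I_j(F_j;t)\lesssim N^2\rho_j(t).\tag{18}$$

**Step 2: the velocity.** Apply Lemma 4 with $a=0$ to $\partial_tu_j-\Delta u_j=\mathbb P\operatorname{div}F_j$. With (N3) and (18), this gives
$$\|u_j(t)\|_{(j)}\lesssim(\delta+N^2)2^j\rho_j(t).\tag{19}$$

Next, $H_ju=H_je^{t\Delta}u_0+H_j\mathcal T_1F'+H_j\mathcal T_1F''$. By (7) with $L=L_j$ and by (17), $[\mathcal T_1F']_j\lesssim N^2$. The kernel of $\mathcal T_1$ has norm $O(2^{-j})$ in $L^1((0,4^{-j})\times\mathbb R^3)$, so $[\mathcal T_1F'']_j\lesssim2^{-j}[F'']_j\lesssim N^2$. Therefore
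$$[H_ju]_j\lesssim\delta+N^2.$$

**Step 3: the magnetic field.** Put $w_j=B_j-\operatorname{curl}^{-1}u_j$, so that $\nabla\times w_j=V_j$. With $R_j=R_j(V,B)$, system (1) gives
$$
\begin{aligned}
&\partial_tw_j-\nu\Delta w_j+\nabla\times((\nabla\times w_j)\times S_{j-3}B)\\
&\qquad=-\nabla\times R_j+(1-\nu)\nabla\times u_j-\operatorname{curl}^{-1}\operatorname{div}F_j.
\end{aligned}\tag{20}
$$
By (9), (15), (N1) and (12),
$$\|R_j\|_{(j)}\lesssim N^2\sum_{k\ge j-2}2^k\rho_k\lesssim N^22^j\sigma_j .$$
Together with (12), (18) and (19), this bounds $I_j$ of the right side of (20) by $C(\delta+N^2)\rho_j(t)$. Also $\|w_j(0)\|_{(j)}\lesssim\delta$, and Lemma 3 gives $\|S_{j-3}B\|_\infty\le Am_j$. Lemma 4 and (19) now yield
$$\|B_j(t)\|_{(j)}\lesssim(\delta+N^2)\rho_j(t).\tag{21}$$

**Step 4: the remaining norms.** The operator $S_0\nabla\times$ has an integrable kernel. So (2), (6) and Lemma 1 give
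$$\|(u,S_0B)\|_{X_T}+\sup_{t<T}\|(u,S_0B)(t)\|_*\lesssim\delta+N^2.$$
By (21), $\|H_0B(t)\|_*\lesssim\delta+N^2$ and
$$\|H_0B(t)\|_\infty\lesssim(\delta+N^2)\min(t^{-1/4},t^{-1}).$$
The latter bound controls $\|H_0B\|_{X_T}$. This proves (14).

The solution belongs to $C([0,T^*);H^\infty)$, and $\|f\|_{(j)}\le2^{3j/2}\|f\|_2$. Hence $N(T)$ is finite and continuous, with $N(0+)\lesssim\delta$. A continuity argument gives $N(T)\lesssim\delta$ for all $T<T^*$.

**Step 5: Sobolev bounds.** Let $\Sigma_j=\sum_{k\ge j-2}2^kd_k$. By (8), (9) and (15),
$$\|F_j\|_2+\|\Delta_j(V\times B)\|_2+2^j\|R_j\|_2\lesssim N\Sigma_j.\tag{22}$$
The $L^2$ energy estimates for $u_j$, $B_j$ and (20) therefore read
$$\frac d{dt}\|(u_j,B_j)\|_2^2+c4^j\|(u_j,B_j)\|_2^2\le CN^2\Sigma_j^2,$$
$$\frac d{dt}\|2^jw_j\|_2^2+c4^j\|2^jw_j\|_2^2\le CN^2\Sigma_j^2+C4^j\|u_j\|_2^2.$$
For a small $\theta=\theta(\nu)>0$, set $E_j=\|(u_j,B_j)\|_2^2+\theta\|2^jw_j\|_2^2\simeq d_j^2$. Then
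$$E_j'+c4^jE_j\le CN^2\Sigma_j^2.$$
For $s>0$, Young's inequality for sequences gives $\sum_j4^{sj}\Sigma_j^2\le C_s\sum_j4^{(s+1)j}d_j^2$. Integrate in time, sum in $j$, and absorb the right side. This proves (13) on $[0,T^*)$. The case $s=3$ and the energy identity bound the $H^3$ norm, so $T^*=\infty$.

**Step 6: smoothing.** Consider the following assertion: for every $t_0>0$,
$$\sup_{t\ge t_0}\big(\|u_j\|_\infty+2^j\|B_j\|_\infty\big)\le C(s,t_0)2^{-sj}\qquad(j\ge0).$$
It holds for $s=1$ by (19) and (21). Suppose it holds for some $s\ge1$. Then (8), (9) and (15) give
$$\|F_j\|_\infty+2^j\|R_j\|_\infty\le C(s,t_0)2^{-sj}\qquad(t\ge t_0,\ j\ge2).$$
Apply Lemma 4 to $u_j$ from time $t_0$, and then to (20) from time $2t_0$. We obtain
$$\|u_j\|_{(j)}+2^j\|w_j\|_{(j)}\le C(s,t_0)m_j^{3/2}2^{-(s+1)j}\qquad(t\ge3t_0,\ j\ge2).$$
Since $m_j\le2+j$, the assertion holds for $s+\frac12$. By induction, all spatial derivatives are bounded. The equations then bound the time derivatives. ∎

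## 5. Existence and Sobolev regularity

We prove parts 1 and 3 of Theorem A. We may assume $\delta>0$. The sequence $m$ of the theorem stays fixed throughout.

**Approximation of the data.** Let $P_n=S_n-S_{-n}$. Choose a real Schwartz function $\psi$ with compactly supported Fourier transform and $|\psi|\le1=\psi(0)$. Write $\psi_r=\psi(\cdot/r)$. For $f\in\{u_0,B_0\}$, set
$$f^{n,r}=\nabla\times\big(\psi_r\operatorname{curl}^{-1}P_nf\big).$$
This is a divergence-free Schwartz field. For fixed $n$ and large $r$, its spectrum lies in a fixed annulus, and $f^{n,r}=\psi_rP_nf+O(1/r)$ in $L^\infty$.

Let $\mathcal M$ be any of $I$, $S_j$, $H_j$, $\Delta_j\nabla\times$. On that annulus, $\mathcal Me^{t\Delta}$ acts by a kernel $k$ with $\int(1+|y|)|k(y)|\,dy\le C_ne^{-c_nt}$, uniformly in $j$. Hence
$$\|\mathcal Me^{t\Delta}f^{n,r}-\psi_r\mathcal Me^{t\Delta}P_nf\|_\infty\le C_{n,f}\,r^{-1}e^{-c_nt}.$$

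For these fields, only finitely many $j$ contribute to the $\mathcal B_m$ norm. Only $j\le n+3$ contribute to the $\mathcal F_m$ norm, and $m_j$ is bounded in that range. Moreover, $P_n$ is bounded on all our norms, uniformly in $n$.

We can therefore choose $r=r_n\ge n$ so large that the resulting data $(u_0^n,B_0^n)$ satisfy (10), have size $O(\delta)$ in (4), and obey
$$\|e^{t\Delta}f^{n,r_n}-\psi_{r_n}e^{t\Delta}P_nf\|_\infty\le1/n\qquad(t\ge0).\tag{23}$$
In the setting of part 3, we simply use $P_n(u_0,B_0)\in H^\infty$ instead.

Proposition 5 gives global solutions $(u^n,B^n)$. A subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\mathbb R^3)$. The limit $(u,B)$ satisfies $N(\infty)\lesssim\delta$, which implies (5).

**No concentration at $t=0$.** Put $\varphi(x)=(1+|x|)^{-4}$ and $\Omega_\tau(z)=\int_0^\tau\!\int\varphi|z|^2$, for $\tau\le1$. Take $L=1$ in (7), multiply by $\varphi(x)$ and integrate in $x$. Since $\varphi*\varphi\lesssim\varphi$, we get
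$$\Omega_\tau(u^n)\lesssim\Omega_\tau(e^{t\Delta}u_0^n)+\delta^2\big(\Omega_\tau(u^n)+\Omega_\tau(B^n)\big).$$

Lemma 3 gives $\Omega_\tau(B^n)\lesssim\int_0^\tau\ell^2$. By (23), $|e^{t\Delta}u_0^n|\le|S_ne^{t\Delta}u_0|+C$. The operators $S_n$, $n\ge0$, are uniformly bounded on $L^2(\varphi\,dx)$, so
$$\Omega_\tau(e^{t\Delta}u^n_0)\lesssim\Omega_\tau(e^{t\Delta}u_0)+\tau.$$
Finally, $\Omega_1(e^{t\Delta}u_0)<\infty$ because $u_0\in BMO^{-1}$. After absorbing $\delta^2\Omega_\tau(u^n)$, we conclude that
$$\lim_{\tau\to0}\,\sup_n\,\big(\Omega_\tau(u^n)+\Omega_\tau(B^n)\big)=0.$$

**Passage to the limit.** Fix $t>0$. By the last display and the kernel bound, the contribution of $s<\tau$ to each $\mathcal T_\kappa$ in (2) tends to $0$ with $\tau$, uniformly in $n$ and locally uniformly in $x$. The contribution of $\tau<s<t$ converges by dominated convergence. The linear terms converge by (23). Thus $(u,B)$ satisfies (2), which proves part 1.

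In the setting of part 3, estimate (13) with $s=\frac12$ passes to the limit by Fatou's lemma. This gives the stated bound. By (22), $F_j$ and $\Delta_j(V\times B)$ belong to $L^2(0,\infty;L^2)$. Duhamel's formula shows that each block $(u_j,B_j,J_j)$ is continuous in $L^2$ on $[0,\infty)$. Since $\sum_j2^j\sup_td_j^2<\infty$, the sum is continuous in $\dot H^{1/2}$. ∎

## 6. Uniqueness

We prove part 2 of Theorem A. We first choose $c_1\le c_2$ small. We then choose $c_0$ so small that the solution $(u,B)$ above has $N(\infty)\le c_1$ and $Cc_0\le c_1$.

Let $(\tilde u,\tilde B)$ be another solution in the stated class. Lemma 3 applies to both solutions. Put
$$v=\tilde u-u,\qquad b=\tilde B-B,\qquad Z(t)=\sum_j\|b_j(t)\|_{(j)}.$$
Then $\|b\|_\infty\lesssim Z$. We use the elementary bounds
$$\sum_j2^je^{-c4^j\tau}\lesssim\tau^{-1/2},\qquad\sum_jm_j^{3/2}2^je^{-c4^j\tau}\lesssim\tau^{-1/2}\ell(\tau)^{3/2}.\tag{24}$$
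By (11) and Lemma 3,
$$\|b_j(t)\|_\infty\lesssim\int_0^t2^je^{-c4^j(t-s)}s^{-1/2}\ell(s)\,ds.$$
With (N2) and (24), this gives $Z(t)\lesssim\ell(t)^{5/2}$. In particular, $Z^*=\sup_{t\le1}t^{1/4}Z(t)$ is finite.

The difference satisfies $b_j(0)=0$ and
$$
\begin{aligned}
&\partial_tb_j-\nu\Delta b_j+\nabla\times((\nabla\times b_j)\times S_{j-3}\tilde B)\\
&\qquad=-\nabla\times\big(R_j(\nabla\times b,\tilde B)+\Delta_j(V\times b)-\Delta_j(v\times\tilde B)\big).
\end{aligned}
$$
We have
$$\|S_{k+4}\nabla\times b\|_\infty\lesssim\min(2^kZ,\,c_1t^{-1/2}),\qquad\|\tilde B_k\|_{(k)}\le c_1\rho_k+\|b_k\|_{(k)}.$$
So (9), (N1) and (12) give
$$\|R_j(\nabla\times b,\tilde B)\|_{(j)}\lesssim c_1t^{-1/2}Z.$$
By (8) and (15), the same bound holds for $\|\Delta_j(V\times b)\|_{(j)}$. By (N2) and Lemma 3, for $t<1$,
$$\|\Delta_j(v\times\tilde B)\|_{(j)}\lesssim m_j^{3/2}t^{-1/2}\ell(t)\|v\|_{X_1}.$$

Apply Lemma 4 and sum over $j$ using (24):
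$$Z(t)\lesssim c_1\int_0^t(t-s)^{-1/2}s^{-1/2}Z(s)\,ds+\ell(t)^{5/2}\|v\|_{X_1}.$$
Hence $Z^*\lesssim c_1Z^*+\|v\|_{X_1}$. On the other hand, $\|b\|_{X_1}\lesssim Z^*$, so (2) and (6) give
$$\|v\|_{X_1}\lesssim c_1\big(\|v\|_{X_1}+Z^*\big).$$
For small $c_1$, these two inequalities force $v=b=0$ on $(0,1]$.

All the bounds used remain valid, with uniform constants, after translating time by an integer $n\ge1$. The same argument therefore applies successively on each interval $[n,n+1]$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

We place a focusing whistler wave in a small region where the field is close to $Me_3$.

**The wave.** For divergence-free $b$,
$$\nabla\times((\nabla\times b)\times Me_3)=M\partial_3\nabla\times b.$$
The group $W(s)=\exp(-s\,\partial_3\nabla\times)$ is unitary on every $H^k$. On divergence-free fields, it multiplies the two eigencomponents of curl by $e^{\mp is\xi_3|\xi|}$. The Hessian of $\xi_3|\xi|$ at $\pm e_3$ is $\pm\operatorname{diag}(1,1,2)$, which is nondegenerate.

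Let $C_*$ be the norm of $\Delta_0\nabla\times:L^2\to L^\infty$. Choose a real divergence-free Schwartz field $g$, with spectrum in small neighbourhoods of $\pm e_3$, such that
$$\|\Delta_0\nabla\times g\|_\infty\ge\Lambda+C_*.$$
Stationary phase gives $\|W(s)g\|_\infty\le C_g|s|^{-3/2}$. Interpolating with $L^2$,
$$\|W(s)g\|_p\le C_g|s|^{-3(\frac12-\frac1p)}\qquad(2\le p\le\infty).\tag{25}$$
Set $b^{\rm in}=W(-M\tau)g$, where $\tau>0$ will depend only on $g$ and $\nu$. Note that $\|b^{\rm in}\|_{H^3}=\|g\|_{H^3}$ for all $M$ and $\tau$.

**The background.** Fix a real divergence-free Schwartz field $h$, with spectrum in an annulus and $h(0)=e_3$. Let
$$\bar B(x)=\frac MK\sum_{k=1}^Kh(2^kx).$$
Then $\bar B(0)=Me_3$, $\|\bar B\|_\infty\lesssim M$, and
$$\|(\bar B,\nabla\times\bar B)\|_{\dot B^{1/2}_{2,q}}\lesssim MK^{1/q-1}.$$
Since $q>1$, we can choose $K$ so that this norm is at most $M^{-3/2}$.

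**The data.** Set $B_0(x)=\bar B(x)+b^{\rm in}(\lambda x)$, where $\lambda=2^n\ge1$ will be chosen last. By scaling and the embedding $\dot B^{1/2}_{2,q}\subset\dot B^{3/p-1}_{p,q}$,
$$\|(B_0,J_0)\|_{\dot B^{3/p-1}_{p,q}}\lesssim M^{-3/2}+\|b^{\rm in}\|_p .$$
With (25), this gives the stated Besov bounds. Also $\|B_0\|_\infty\le CM$ when $M\ge C_\Lambda$.

**A uniform lifespan after rescaling.** Let $(u,B)$ be the smooth solution with data $(0,B_0)$. Put $\beta(x)=\bar B(x/\lambda)$, and define $U,b$ by
$$(u,B)(t/\lambda^2,x/\lambda)=(U,\beta+b)(t,x).$$
Then $(U,b)(0)=(0,b^{\rm in})$, and
$$
\begin{aligned}
&\partial_tU-\Delta U=\lambda^{-1}\mathbb P\operatorname{div}(\beta\otimes b+b\otimes\beta+b\otimes b-U\otimes U)+f^{(1)},\\
&\partial_tb-\nu\Delta b+\nabla\times((\nabla\times b)\times(\beta+b))\\
&\qquad=\nabla\times\big(\lambda^{-1}U\times(\beta+b)-(\nabla\times\beta)\times b\big)+f^{(2)}.
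\end{aligned}\tag{26}
$$
Here
$$f^{(1)}=\lambda^{-1}\mathbb P\operatorname{div}(\beta\otimes\beta),\qquad f^{(2)}=\nu\Delta\beta-\nabla\times((\nabla\times\beta)\times\beta).$$
Each $f^{(i)}$ equals $\lambda^{-2}$ times a fixed $H^\infty$ function of $x/\lambda$. Its $H^3$ norm is therefore $O(\lambda^{-1/2})$. For $\lambda$ large, depending on $M$ and $K$,
$$\|(f^{(1)},f^{(2)})\|_{H^3}+\|\nabla\beta\|_{W^{3,\infty}}+\lambda^{-1}\|\beta\|_\infty\le1.$$

Let $E=1+\|(U,b)\|_{H^3}^2$, and perform the $H^3$ energy estimate on (26). For $|\alpha|\le3$, the vector $(\partial^\alpha\nabla\times b)\times(\beta+b)$ is pointwise orthogonal to $\partial^\alpha\nabla\times b$. The remaining commutator contains only derivatives of $\beta+b$, so
$$\|\partial^\alpha((\nabla\times b)\times(\beta+b))-(\partial^\alpha\nabla\times b)\times(\beta+b)\|_2\lesssim E.$$
Apart from $f^{(i)}$ and the projector $\mathbb P$, the right sides of (26) are first derivatives of expressions with $H^3$ norm $O(E)$. Integrating by parts once and using the dissipation gives
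$$E'\le CE^2,$$
with $C$ independent of $M,K,\lambda,\tau$.

Hence the solution exists, with $E\le2(1+\|g\|_{H^3}^2)$, on an interval $[0,T_g]$ that depends only on $g$ and $\nu$.

**Focusing.** On $[0,T_g]$, (26) gives
$$\partial_tb+\nabla\times((\nabla\times b)\times\beta)=\mathcal E,\qquad\|\mathcal E\|_2\le C_g',$$
where $C'_g$ depends only on $g$ and $\nu$. We now fix
$$\tau=\min\{T_g,(1+C_g')^{-1}\}.$$
Let $b^L(t)=W(Mt)b^{\rm in}$ and $r=b-b^L$. Then $r(0)=0$ and
$$\partial_tr+\nabla\times((\nabla\times r)\times\beta)=\mathcal E-\nabla\times\big((\nabla\times b^L)\times(\beta-Me_3)\big).$$

For fixed $M$ and $K$, the fields $b^L(t)$, $0\le t\le\tau$, form a bounded set of Schwartz functions. Also
$$|\beta(x)-Me_3|\le C_{M,K}|x|/\lambda,\qquad|\nabla\beta|\le C_{M,K}/\lambda.$$
So the last term in the equation for $r$ has $L^2$ norm at most $1$ when $\lambda$ is large. The Hall term on the left drops out of the $L^2$ energy estimate, and we get
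$$\|r(\tau)\|_2\le(1+C'_g)\tau\le1.$$

Finally, $b^L(\tau)=g$, and $\Delta_0\beta=0$ for large $\lambda$. At time $t_*=\tau/\lambda^2$ we therefore have
$$2^{-n}\|\Delta_nJ(t_*)\|_\infty=\|\Delta_0\nabla\times(g+r(\tau))\|_\infty\ge\Lambda.$$
Taking $\lambda$ large also ensures $t_*\le1/M$. ∎
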